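# A short proof that the magnitude of a tope graph is a motivic zeta value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koizumi proved that the magnitude of the tope graph of a simple oriented matroid is the motivic zeta function of its matroid at $x=-1$. We prove this by evaluating one finite signed sum over sequences of covectors in two ways. The proof uses no topology and does not assume the Las Vergnas–Zaslavsky theorem, which is its constant term. Replacing the sum by a chain complex also gives a short proof of Koizumi's cohomological refinement.

## 1. Statements and prior work

Let $\mathcal M$ be a simple oriented matroid on a finite set $E$, with covectors $\mathcal L$, topes $\mathcal T$ and underlying matroid $M$. Write $r$ for the rank function of $M$. The distance in the tope graph $G$ is $d(B,C)=\#\{e:B(e)\ne C(e)\}$ [BLSWZ, Proposition 4.2.3]. The matrix $K=(q^{d(B,C)})_{B,C\in\mathcal T}$ is the identity modulo $q$, so it is invertible over $\mathbb Z[[q]]$. Leinster's *magnitude* $\operatorname{Mag}(G;q)$ is the sum of the entries of $K^{-1}$.

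For $w\in\mathbb N^E$, put $|w|=\sum_e w_e$. Let $\kappa(w)$ be the largest $w$-weight of a basis of $M$, and let $M_w$ be the matroid whose bases are those attaining it. The *motivic zeta function* of Jensen, Kutler and Usatine [JKU] is

$$Z_M(x,T)=\sum_{w\in\mathbb N^E}\chi_{M_w}(x)\,x^{-r(E)-\kappa(w)}\,T^{|w|},\qquad \chi_{M_w}(x)=\sum_{S\subseteq E}(-1)^{|S|}x^{r(E)-r_{M_w}(S)}.$$

The main theorem of [K2] is the following.

**Theorem A (Koizumi).** $\operatorname{Mag}(G;q)=Z_M(-1,q)$, *both in $\mathbb Z[[q]]$ and as rational functions.*

The same paper refines it as follows. The terms are recalled in Section 3.

**Theorem B (Koizumi).** *The mod 2 magnitude cohomology of $G$ has a canonical multiplicative filtration $F$, extending the Varchenko–Gelfand filtration in bidegree $(0,0)$, such that*

$$Z_M(x,T)=\sum_{p,k,\ell}(-1)^p\dim \operatorname{gr}^F_p\mathrm{MH}^{k,\ell}(G;\mathbb F_2)\;x^{-p-k}\,T^\ell .$$

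*The associated graded algebra is commutative and is determined by $M$.*

### Previous proofs

The only earlier proofs I know are those in [K2].

The proof of Theorem A there begins with an Euler identity. This is deduced from the topological representation theorem, the shellability of the covector sphere, and the fact that proper initial segments of a shelling are balls. Gated subgraphs and their weightings then extend the face decomposition of Koizumi and Liu [KL] to oriented matroids. The Las Vergnas–Zaslavsky theorem, applied to contractions, turns this into a recursion over flats. That recursion is matched with a separately proved one for $Z_M$.

The proof of Theorem B extends two further papers to oriented matroids. One is Koizumi's computation of magnitude homology [K1], by localization, periodicity, the Edelman–Walker theorem and Alexander duality. The other is Liu's computation of the cup product [Liu].

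### What is new

The two statements are Koizumi's, and the proofs below are new.

- **Section 2 is the complete proof of Theorem A.** It consists of one elementary lemma and a double count. It needs no spheres, shellings, gates, contractions or recursions over flats, and it does not assume the tope count.
- **Section 3 proves Theorem B by the same method**, including the cohomology groups and their product. It also yields a filtration over $\mathbb Z$, which is not constructed in [K2].

No result of [KL], [K1], [K2] or [Liu] is assumed. The applications of Theorem A to poles in [K2] are not revisited.

### Sources of the ideas

Lemma 1 is the classical invariance of the Euler characteristic under adding a hyperplane, as in [Law]; see [CLM] for Euler's relation in oriented matroids. Identity (3) below, for $U=E$, is the Euler identity [K2, Lemma 3.2], which originates in [KL]. Sequences of covectors imitate the jets from which motivic zeta functions arise [DL, KU]. They also occur in [BZ], and their compositions occur in the theory of random walks on chambers [BD]. Section 3 uses a multigraded form of Otter's blurred magnitude complex [Ot], and the principle that magnitude homology can be computed from any resolution [AI].

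### Textbook facts used

**Covectors** [BLSWZ, §4.1]. The set $\mathcal L$ is closed under negation and composition, where $(X\circ Y)(e)$ is $X(e)$ if this is nonzero and $Y(e)$ otherwise. It satisfies *elimination*: if $X(e)=-X'(e)\neq0$, then some covector vanishes at $e$ and agrees with $X$ wherever $X$ and $X'$ agree. The zero sets $z(X)$ of covectors are exactly the flats of $M$. The topes are the covectors without zeros.

**The greedy algorithm.** Put $U_j(w)=\{e:w_e\ge j\}$. A basis $J$ has weight $\sum_{j\geq1}|J\cap U_j(w)|$. If $E$ is ordered so that $w$ is weakly decreasing, the greedy basis meets every $U_j(w)$ in a basis of that set. So it has maximal weight, and

$$\kappa(w)=\sum_{j\ge1}r(U_j(w)).\tag{1}$$

We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

## 2. Proof of Theorem A

Give each covector $X$ the mass $\mu(X)=(-1)^{r(z(X))}$, and extend $\mu$ additively to sets. For $A\subseteq E$ and $Y\in\mathcal L$, let $\mathcal L(A,Y)$ be the set of covectors that agree with $Y$ on $A$.

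**Lemma 1.** $\mu(\mathcal L(A,Y))=(-1)^{r(A\cap z(Y))}$.

*Proof.* Use downward induction on $|A|$. The case $A=E$ is the definition. Otherwise pick $e\notin A$, put $S=A\cap z(Y)$, and split $\mathcal L(A,Y)$ according to the value at $e$. By induction, a nonempty part has mass $(-1)^{r(S\cup e)}$ if that value is $0$, and $(-1)^{r(S)}$ otherwise.

If $e\in\operatorname{cl}S$, then only the value $0$ occurs and $r(S\cup e)=r(S)$, so we are done.

If $e\notin \operatorname{cl}S$, choose $W\in\mathcal L$ with $z(W)=\operatorname{cl}S$. If some $X\in\mathcal L(A,Y)$ vanishes at $e$, then $X\circ W$ and $X\circ(-W)$ lie in $\mathcal L(A,Y)$ and take both nonzero values. If both nonzero values occur, then so does $0$, by elimination. Hence either a single nonzero value occurs, or all three values occur. The total mass is $(-1)^{r(S)}$ in the first case and $(1+1-1)(-1)^{r(S)}$ in the second. ∎

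We need two cases of the lemma. For every tope $D$ and every $A\subseteq E$,

$$\mu\{X: X=D\text{ on }A\}=1,\qquad \mu\{X:X=0\text{ on }A\}=(-1)^{r(A)}.\tag{2}$$

Fix $n\geq1$ and give $(X_1,\dots,X_n)\in\mathcal L^n$ the mass $\mu(X_1)\cdots\mu(X_n)$. For a function $f$ on $\mathcal L^n$, let $\langle f\rangle$ be the sum of its values weighted by these masses. Define

$$\operatorname{ord}_e=\text{the number of initial zeros of }(X_1(e),\dots,X_n(e)),\qquad \sigma=X_1\circ\dots\circ X_n .$$

We show that both sides of Theorem A are congruent to $\langle q^{|\operatorname{ord}|}\rangle$ modulo $q^n$.

**The magnitude side.** Let $D$ be a tope and $U\subseteq E$. Expanding the product $\prod_{e\in U}\bigl(q+(1-q)[X(e)=D(e)]\bigr)$ and using the first half of (2) gives

$$\sum_{X\in\mathcal L}\mu(X)\,q^{\#\{e\in U:\,X(e)\ne D(e)\}}=\sum_{A\subseteq U}q^{|U|-|A|}(1-q)^{|A|}=1.\tag{3}$$

Put

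$$m_j=\#\{e: X_1(e)=\dots=X_{j-1}(e)=0,\ X_j(e)\ne D(e)\}.$$

Sum over $X_n$, then over $X_{n-1}$, and so on, using (3) each time. This gives $\langle q^{m_1+\dots+m_n}\rangle=1$.

An element $e$ is counted in $m_1+\dots+m_n$ once for each initial zero, and once more if its first nonzero sign differs from $D(e)$. So $m_1+\dots+m_n=|\operatorname{ord}|+d(D,\sigma)$ when $\sigma$ is a tope. When $\sigma$ is not a tope, both $m_1+\dots+m_n$ and $|\operatorname{ord}|$ are at least $n$. Therefore the polynomials $v_C=\langle[\sigma=C]\,q^{|\operatorname{ord}|}\rangle$ satisfy

$$\sum_{C\in\mathcal T}q^{d(D,C)}v_C\equiv1\pmod{q^n}\qquad\text{for every tope }D.$$

Thus $v\equiv K^{-1}\mathbf 1$, and

$$\operatorname{Mag}(G;q)\equiv\sum_{C}v_C\equiv\langle q^{|\operatorname{ord}|}\rangle\pmod {q^n}.$$

**The zeta side.** Suppose all $w_e\le n$. Then $\operatorname{ord}\ge w$ means that $X_j$ vanishes on $U_j(w)$ for each $j$. By the second half of (2) and by (1),

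$$\langle[\operatorname{ord}\ge w]\rangle=(-1)^{\kappa(w)}.\tag{4}$$

Next, for $S\subseteq E$,

$$\kappa(w+\mathbf 1_S)=\kappa(w)+r_{M_w}(S).\tag{5}$$

To see this, order $E$ by decreasing $w$, putting elements of $S$ first among ties. Both $w$ and $w+\mathbf 1_S$ are then weakly decreasing, so the greedy basis $I$ maximizes both. Hence $\kappa(w+\mathbf 1_S)=\kappa(w)+|I\cap S|$, and no basis of $M_w$ meets $S$ in more elements than $I$ does.

For $|w|<n$, inclusion–exclusion with (4) and (5) gives

$$\langle[\operatorname{ord}=w]\rangle=\sum_{S\subseteq E}(-1)^{|S|+\kappa(w)+r_{M_w}(S)}=(-1)^{r(E)+\kappa(w)}\chi_{M_w}(-1).$$

Multiplying by $q^{|w|}$ and summing, we get $\langle q^{|\operatorname{ord}|}\rangle\equiv Z_M(-1,q)\pmod{q^n}$.

Since $n$ is arbitrary, the two power series are equal. Magnitude is a rational function by its definition, so they are also equal as rational functions. This proves Theorem A. ∎

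**Remark.** Beyond looplessness, simplicity was used only to identify the graph distance with $\#\{e:B(e)\neq C(e)\}$. With that distance, the proof applies to every loopless oriented matroid. At $q=0$ it gives the Las Vergnas–Zaslavsky formula $|\mathcal T|=(-1)^{r(E)}\chi_M(-1)$ in that generality.

## 3. Proof of Theorem B

Coefficients are in $\mathbb F_2$ until the final remark.

### 3.1. The structure to be proved

Consider tuples $(B_0,\dots,B_k)$ of topes with consecutive terms distinct. The *crossing vector* $\operatorname{cr}\in\mathbb N^E$ of a tuple counts its sign changes in each coordinate. Its *length* is $\ell=|\operatorname{cr}|$.

The magnitude complex [HW] has these tuples as a basis. Its differential is the sum of the deletions of one term that preserve the length, or equivalently the crossing vector. It splits into summands indexed by $(w,C)=(\operatorname{cr},B_k)$. Its cohomology $\mathrm{MH}^{k,\ell}$ has the product [He]

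$$(fg)(B_0,\dots,B_{a+b})=f(B_0,\dots,B_a)\,g(B_a,\dots,B_{a+b}).\tag{6}$$

Given $w$, write $U_j=U_j(w)$, so that $U_0=E$. By the argument for (1), the bases of $M_w$ are the bases of $M$ that meet each $U_j$ in a basis of $U_j$. Hence $M_w$ underlies the oriented matroid

$$\mathcal M_w=\bigoplus_{j\ge1}(\mathcal M|U_{j-1})/U_j .$$

Let $\mathcal T_w$ be its set of covectors without zeros. Explicitly, $C\in\{+,-\}^E$ lies in $\mathcal T_w$ if and only if there are $Y_1,Y_2,\ldots\in\mathcal L$ with

$$Y_j=0\ \text{ on }U_j,\qquad Y_j=C\ \text{ on }U_{j-1}\setminus U_j.\tag{7}$$

In that case $C=Y_1\circ Y_2\circ\cdots$, so $\mathcal T_w\subseteq\mathcal T$.

The next proposition restates the computations of [K1], [Liu] and [K2, §6]. We prove it in §§3.2–3.5.

**Proposition 2.**

(i) *The cohomology of the summand $(w,C)$ is zero if $C\notin\mathcal T_w$. If $C\in\mathcal T_w$, it is one-dimensional and lies in degree $\kappa(w)$.*

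(ii) *Let $c_w$ be the sum of these nonzero classes over $C\in\mathcal T_w$. Then $c_\alpha c_\beta=c_{\alpha+\beta}$ if $\kappa(\alpha+\beta)=\kappa(\alpha)+\kappa(\beta)$, and $c_\alpha c_\beta=0$ otherwise.*

### 3.2. Lemma 1 for chain complexes

Call a chain complex with a chosen basis *elementary of degree $m$* if:

- it is zero below degree $m$;
- its homology is $\mathbb F_2$ in degree $m$ and zero elsewhere;
- every basis element of degree $m$ represents the generator.

Tensor products of elementary complexes are elementary, and the degrees add. A chain map between elementary complexes of the same degree $m$ is a quasi-isomorphism if it sends some basis element of degree $m$ to a basis element. In particular, an increasing union of elementary complexes of degree $m$, with nested bases, is elementary of degree $m$.

Order $\mathcal L$ coordinatewise, with $0<+$ and $0<-$. Let $\mathsf L$ have basis $\mathcal L$, with $X$ in degree $r(z(X))$. Let $\partial X$ be the sum of the covectors $X'>X$ of degree one less. Intervals of length two in $\mathcal L$ have exactly two middle elements [BLSWZ, Theorem 4.1.14], so $\partial^2=0$.

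The set $\mathcal L(A,Y)$ is order-convex. It therefore spans a subquotient complex $\mathsf L(A,Y)$, whose differential drops the terms outside the set.

**Lemma 3.** *$\mathsf L(A,Y)$ is elementary of degree $m=r(A\cap z(Y))$.*

*Proof.* Follow the induction of Lemma 1, with the same $e$, $S$ and $W$. The case $A=E$ is trivial. If only one value occurs at $e$, passing to $A\cup e$ changes neither the complex nor $m$.

Suppose all three values occur. Then $\mathsf L(A,Y)$ has a subcomplex $\mathsf L_+\oplus\mathsf L_-$ with quotient $\mathsf L_0$, where the subscript is the value at $e$. By induction these three complexes are elementary of degrees $m$, $m$ and $m+1$.

Take a basis element $X$ of $\mathsf L_0$ of degree $m+1$. The terms of $\partial X$ in $\mathsf L(A,Y)$ are the covectors $X'>X$ with zero set $\operatorname{cl}S$. Each restricts to a cocircuit of $\mathcal M|z(X)$, and a cocircuit is determined up to sign by its zero set. So the terms are exactly $X\circ W$ and $X\circ(-W)$, one in $\mathsf L_+$ and one in $\mathsf L_-$. The connecting map is therefore the diagonal $\mathbb F_2\to\mathbb F_2^2$, and the long exact sequence gives the claim. ∎

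### 3.3. Two resolutions

Partially order $Q=\mathbb N^E\times\mathcal T$ by

$$(u,B)\le(w,C)\iff u_e+[B(e)\ne C(e)]\le w_e\ \text{ for all }e.$$

A *resolution* is a chain complex $\mathsf K$ with a basis labelled by elements of $Q$ such that, for each $y\in Q$, the basis elements with label $\le y$ span a subcomplex $\mathsf K_{\le y}$ that is elementary of degree $0$.

Any two resolutions $\mathsf K,\mathsf K'$ are homotopy equivalent, by maps and homotopies that respect all these subcomplexes. This is the usual acyclic carrier argument, by induction on the degree of a basis element $b$ with label $y$.

- If $b$ has degree $0$, let $\phi(b)$ be any basis element of degree $0$ in $\mathsf K'_{\le y}$.
- Otherwise $\phi(\partial b)$ is a cycle of $\mathsf K'_{\le y}$, with coefficient sum zero if its degree is $0$. Choose $\phi(b)\in\mathsf K'_{\le y}$ with this boundary.

Construct $\psi:\mathsf K'\to\mathsf K$ likewise. The same induction solves $\partial s(b)=\psi\phi(b)-b-s(\partial b)$ with $s(b)\in\mathsf K_{\le y}$, and similarly for $\phi\psi$.

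Let $\mathsf K_{\ge w}$ be the quotient of $\mathsf K$ by the span of the basis elements whose label $(u,B)$ has $u\not\ge w$. Let $\mathsf K_{w,C}$ be the image of $\mathsf K_{\le(w,C)}$ in this quotient. Its basis consists of the elements with label exactly $(w,C)$. The equivalences above pass to these complexes. So the diagram

$$\mathsf K_{w,C}\hookrightarrow\mathsf K_{\ge w}\twoheadleftarrow\mathsf K_{\ge w'}\qquad(w'\le w)\tag{8}$$

gives the same groups and maps in (co)homology for every resolution.

**The resolution by tuples.** Let $\mathsf B$ have the tuples of §3.1 as a basis, labelled by $(\operatorname{cr},B_k)$. In positive degrees, its differential is the sum of *all* deletions of one term, where a tuple with two equal neighbours counts as zero.

A tuple has label $\le(w,C)$ if and only if $\operatorname{cr}(B_0,\dots,B_k,C)\le w$. This condition is preserved by deleting a term and by appending $C$. So $\mathsf B_{\le(w,C)}$ is a subcomplex, and appending $C$ contracts it to the vertex $(C)$. Thus $\mathsf B$ is a resolution. Moreover, $\mathsf B_{w,C}$ is exactly the summand $(w,C)$ of the magnitude complex.

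**The resolution by sequences.** Fix a tope $D$. Let $\mathsf A$ be the union of the complexes $\mathsf L^{\otimes n}$ along the inclusions $b\mapsto b\otimes D$. Its basis consists of the sequences $(X_1,X_2,\dots)$ of covectors that are eventually equal to $D$. Label each sequence by $(\operatorname{ord},\sigma)\in Q$, defined as in Section 2.

**Lemma 4.** *$\mathsf A$ is a resolution.*

*Proof.* A sequence has label $\le(w,C)$ if and only if, for every $j$, the covector $X_j$ agrees with $C$ on

$$A_j=\{e:w_e=j-1,\ X_1(e)=\dots=X_{j-1}(e)=0\}.$$

Let $\mathsf S^n\subseteq\mathsf L^{\otimes n}$ be spanned by the $(X_1,\dots,X_n)$ that satisfy the first $n$ of these conditions. It is a subcomplex, because enlarging $X_i$ preserves its agreement with $C$ and can only shrink the later sets $A_j$.

Consider the chain map $\mathsf S^n\to\mathsf S^{n-1}$ that drops $X_n$ if $X_n$ is a tope and is zero otherwise. Filter both sides by the degree of $(X_1,\dots,X_{n-1})$. On graded pieces the map is a direct sum of shifts of the augmentations $\mathsf L(A_n,C)\to\mathbb F_2$. These are quasi-isomorphisms by Lemma 3, so the map is a quasi-isomorphism.

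Composing down to $\mathsf S^0=\mathbb F_2$ shows that $\mathsf S^n$ is elementary of degree $0$. Finally, $\mathsf A_{\le(w,C)}$ is the increasing union of the $\mathsf S^n$ for $n>|w|$. ∎

### 3.4. The cohomology groups

We compute (8) in $\mathsf A$. For $n>|w|$, the part of $\mathsf A_{\ge w}$ coming from $\mathsf L^{\otimes n}$ is

$$\bigotimes_{j=1}^n\mathsf L(U_j,0).$$

A sequence has label $(w,C)$ exactly when it satisfies (7). So $\mathsf A_{w,C}=0$ unless $C\in\mathcal T_w$. If $C\in\mathcal T_w$, the part of $\mathsf A_{w,C}$ coming from $\mathsf L^{\otimes n}$ is

$$\bigotimes_{j=1}^n\mathsf L(U_{j-1},Y_j).$$

By Lemma 3 and (1), both products are elementary of degree $\sum_jr(U_j)=\kappa(w)$. So are their unions over $n$. Passing from $\mathsf A$ to $\mathsf B$ proves Proposition 2(i).

The computation also shows that $H^*(\mathsf B_{\ge w})$ has a single nonzero class $\theta_w$, of degree $\kappa(w)$. In $\mathsf A$, the first map of (8) is a quasi-isomorphism when $C\in\mathcal T_w$, and the second is one when $\kappa(w')=\kappa(w)$. Indeed, each then sends some basis element of degree $\kappa(w)$ to a basis element. Hence:

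(a) $\theta_w$ restricts to $c_w$ on $\bigoplus_C\mathsf B_{w,C}$.

(b) If $w'\le w$ and $\kappa(w')=\kappa(w)$, then $\theta_w$ pulls back to $\theta_{w'}$.

### 3.5. The product

If $\kappa(\alpha+\beta)\ne\kappa(\alpha)+\kappa(\beta)$, then $c_\alpha c_\beta=0$ by (i). So assume equality.

The cochains of $\mathsf B_{\ge w}$ are the cochains of $\mathsf B$ supported on tuples with $\operatorname{cr}\ge w$. The usual cup product (6) on $\mathsf B$ therefore gives products

$$H^*(\mathsf B_{\ge\alpha})\otimes H^*(\mathsf B_{\ge\beta})\to H^*(\mathsf B_{\ge\alpha+\beta}),$$

compatible with the maps in (a) and (b). By (a), it suffices to prove $\theta_\alpha\theta_\beta=\theta_{\alpha+\beta}$.

Choose a basis $I$ maximizing $\alpha+\beta$. By the assumed equality, it also maximizes $\alpha$ and $\beta$. Setting the coordinates outside $I$ to zero thus changes none of the three values of $\kappa$. By (b), we may assume that $\alpha$ and $\beta$ are supported on $I$.

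Let $h_e(B)=[B(e)=+]$, so that $\delta h_e(B,C)=[B(e)\ne C(e)]$. Let $w$ be supported on $I$, and let $e_1\cdots e_k$ be any word in which each $e$ occurs $w_e$ times. We claim that

$$\delta h_{e_1}\cdots\delta h_{e_k}\ \text{ represents }\ \theta_w.\tag{9}$$

This is a cocycle of $\mathsf B_{\ge w}$, so it suffices to find a cycle on which it is nonzero.

Every sign vector on $I$ extends to a tope: compose suitably signed covectors with zero sets $\operatorname{cl}(I\setminus e)$, for $e\in I$, and then any tope. Fix one extension for each sign vector. Now take all walks in the cube $\{+,-\}^I$ that start at a fixed vertex, flip one coordinate per step, and flip each $e$ exactly $w_e$ times. Replace their vertices by the chosen topes, and add the resulting tuples.

This sum is a cycle of $\mathsf B_{\ge w}$:

- deleting an endpoint loses a crossing in $I$, and so gives zero;
- deleting a term between two equal flips gives equal neighbours, and so gives zero;
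- deletions between two different flips cancel in pairs, by exchanging those flips.

The cocycle in (9) equals $1$ on the walk with word $e_1\cdots e_k$ and $0$ on all the others. This proves (9). Concatenating a word for $\alpha$ with a word for $\beta$ now gives $\theta_\alpha\theta_\beta=\theta_{\alpha+\beta}$. Proposition 2 is proved. ∎

### 3.6. The filtration

The algebra $\mathrm{MH}^{0,0}$ consists of the functions $\mathcal T\to\mathbb F_2$. Its *Varchenko–Gelfand filtration* $P_p$ consists of the polynomials of degree at most $p$ in the $h_e$. Define

$$F_p=\bigoplus_{w\in\mathbb N^E}c_wP_p .$$

This involves no choices and is preserved by relabelling and reorientation. It extends $P_p$ because $c_0=1$.

Right multiplication by a function $f$ multiplies the summand $(w,C)$ by $f(C)$. So by Proposition 2(i), the map $c_wf\mapsto f|_{\mathcal T_w}$ identifies the cohomology of crossing vector $w$ with the functions on $\mathcal T_w$. It identifies $c_wP_p$ with those of degree at most $p$. In particular, $F$ is the filtration of [K2].

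By the classical Varchenko–Gelfand theorem [VG], in its mod 2 form for oriented matroids, the associated graded of the functions on $\mathcal T_w$ is the Orlik–Solomon algebra

$$\mathrm{OS}(M_w)=\mathbb F_2[a_e:e\in E]\Big/\Big(a_e^2,\ \ \sum_{e\in\Gamma}\prod_{f\in\Gamma\setminus e}a_f\ \text{ for circuits }\Gamma\text{ of }M_w\Big),$$

where $a_e$ is the class of $h_e$. The graded dimensions of this algebra satisfy [OS]

$$\sum_p(-1)^p\dim\mathrm{OS}^p(M_w)\,x^{-p}=x^{-r(E)}\chi_{M_w}(x).\tag{10}$$

For completeness, we recall why the identification holds, as in [K2, §2.5]. If $M_w$ has a loop, both algebras are zero. Otherwise, each circuit carries two opposite sign patterns that no tope of $\mathcal M_w$ takes. The sum of their indicator polynomials has the displayed circuit relation as its leading form. Also $h_e^2=h_e$. So $\mathrm{OS}(M_w)$ surjects onto the associated graded. Both have dimension $|\chi_{M_w}(-1)|$, by (10) and the remark in Section 2.

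We conclude that

$$\operatorname{gr}^F\mathrm{MH}=\bigoplus_w c_w\,\mathrm{OS}(M_w),$$

with the summand $w$ in bidegree $(\kappa(w),|w|)$. Multiplying (10) by $x^{-\kappa(w)}T^{|w|}$ and summing over $w$ gives the formula in Theorem B.

Finally, the two ends of a tuple with crossing vector $w$ differ at $e$ exactly when $w_e$ is odd. Therefore

$$h_e\,c_w=c_w\,(h_e+w_e).$$

It follows that $P_pc_w\subseteq c_wP_p$, so $F$ is multiplicative by Proposition 2(ii). It also follows that $a_e$ commutes with $c_w$ in the associated graded. Thus, for polynomials $f,g$ in the $a_e$,

$$(c_\alpha f)(c_\beta g)=\begin{cases}c_{\alpha+\beta}\,fg&\text{if }\kappa(\alpha+\beta)=\kappa(\alpha)+\kappa(\beta),\\0&\text{otherwise.}\end{cases}$$

This algebra is commutative and is described in terms of $M$ alone. Theorem B is proved. ∎

**Remark (integer coefficients).** The construction works over $\mathbb Z$ after inserting signs, as follows.

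- The nonzero covectors form the face poset of a regular cell complex [BLSWZ, Theorem 4.3.3]. Take $\mathsf L$ to be its augmented cellular cochain complex, graded as in §3.2.
- In Lemma 3 the connecting map becomes $1\mapsto(\pm1,\pm1)$, so the lemma holds with $\mathbb Z$ in place of $\mathbb F_2$. Choose the signs of the basis elements of degree $0$ so that they are all homologous.
- Give $\mathsf B$ its usual alternating signs. In §3.5, weight each walk by $-1$ to the number of inversions of its word, for a fixed order on $I$.

The summand $(w,C)$ then has cohomology $\mathbb Z$ in degree $\kappa(w)$ if $C\in\mathcal T_w$, and none otherwise. The generator $\theta_w$ and its restriction $c_w$ are defined up to one overall sign, and $c_\alpha c_\beta=\pm c_{\alpha+\beta}$ when $\kappa$ is additive. Also $h_ec_w$ equals $c_wh_e$ or $c_w(1-h_e)$, according to the parity of $w_e$. So $F_p=\bigoplus_wc_wP_p$ is a canonical multiplicative filtration on integral magnitude cohomology as well.
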